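\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}

\begin{document}

\title{A Short Proof of Weak Indivisibility for Vector Spaces over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laflamme, Nguyen Van Th\'e, Pouzet and Sauer proved that a countable dimensional vector space is weakly indivisible exactly when its field is finite. We give a short proof that quotes no result of Ramsey theory, and we recover their two examples separating age indivisibility from weak indivisibility.
\end{abstract}

\section{Introduction}

This note concerns partitions of an infinite dimensional vector space in which one part omits some finite configuration. We begin with the vocabulary needed to state the results.

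The {\em age} of a relational structure is the class of finite structures that embed in it. Subsets carry the induced structure, and a {\em copy} of a structure is its image under an embedding.

\begin{definition}
Let $\CR$ be a relational structure.
\begin{enumerate}
\item $\CR$ is {\em age indivisible} if, however it is split into two parts, one of them has the same age as $\CR$.
\item $\CR$ is {\em weakly indivisible} if every subset whose age differs from that of $\CR$ is disjoint from some copy of $\CR$.
\end{enumerate}
\end{definition}

Vector spaces will be regarded as affine spaces, and countable dimension means dimension $\aleph_0$. Over $\F_2$, Hindman's theorem \cite{Hin} gives an infinite dimensional monochrome affine subspace in every finite colouring of such a space. This fails over all other fields. The main theorem of Laflamme, Nguyen Van Th\'e, Pouzet and Sauer \cite[Theorem 13]{LNPS} is that weak indivisibility survives over finite fields: in a red and blue colouring, either there are red affine subspaces of every finite dimension, or there is a blue one of infinite dimension. Their proof, the only one we know in the literature, rests on the following case of the Graham--Leeb--Rothschild theorem.

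\begin{theorem}\label{thm:glr}\cite{GR,GLR}
Fix a finite field $\F$ and positive integers $d,r$. If $n$ is large enough, every $r$-colouring of the one-dimensional linear subspaces of $\F^n$ is constant on those lying in some $d$-dimensional linear subspace.
\end{theorem}

They enlarge a finite blue affine subspace by nested applications of Theorem~\ref{thm:glr}, one for each of its points. Each application makes the colour depend only on the last nonzero coordinate, and lemmas on supports then show that this colour is blue.

We also enlarge a blue subspace $U$ step by step, but we look instead at the vectors that {\em cannot} be added to it. If $R$ is the red set, these form the union of the finitely many sets $u+aR$ with $u\in U$ and $a\neq0$. None of these sets contains large affine subspaces, so the Ramsey theorem for {\em points} already leaves a vector to add. This is the whole proof of Theorem~\ref{thm:main}. It needs neither Theorem~\ref{thm:glr} nor any analysis of coordinates. The statement about points is proved in full in Lemma~\ref{lem:focus}, so nothing is taken on trust.

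Lemma~\ref{lem:focus} is not new. It is an affine form of the Hales--Jewett theorem \cite{HJ}, and its proof is the classical colour focusing argument (see \cite{Lea}). Adding one generator at a time while avoiding finitely many translates is familiar from the proof that a thick set contains all finite sums of an infinite sequence (see \cite{Fur}). A finite relative is the Bose--Burton theorem \cite{BB} that sparse sets miss large subspaces, which is applied to off-diagonal Ramsey numbers in \cite{HP}. Our contribution is the observation that these elementary ideas suffice for the theorem.

We also prove the two counterexamples of \cite{LNPS}. For infinite fields (Theorem~\ref{thm:infinite}) we keep the original construction. For the midpoint structure (Theorem~\ref{thm:midpoint}) we show that the same construction serves again, so that the separate lemmas on ages and progressions in \cite{LNPS} can be dropped, and we obtain universality directly from a reduced power.

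\section{The Affine Structure and its Age}

An {\em affine subspace} is a translate of a linear subspace, and an {\em affine embedding} is an injective linear map followed by a translation. We give a vector space $V$ the relations $\sum_i a_iv_i=0$, one for each finite sequence of scalars with $\sum_i a_i=0$. (Only minimal dependences are named in \cite{LNPS}. They generate all the others, so the local isomorphisms are the same.) The embeddings of this structure are the affine embeddings. Hence, in countable dimension, the copies of $V$ in itself are its infinite dimensional affine subspaces.

Fix a finite subset $T$ of a vector space $E$, over any field, and let $\Phi_n$ be the set of affine embeddings $\phi:E\to E^n$ with $\phi[T]\subseteq T^n$. For the main theorem only the case $T=E=\F^k$ is needed, where this last condition is automatic.

\begin{lemma}\label{lem:focus}
For every nonempty $S\subseteq T$ and every $r\geq1$ there is $n$ such that, in every $r$-colouring of $T^n$, the set $\phi[S]$ is monochrome for some $\phi\in\Phi_n$.
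\end{lemma}

\begin{proof}
If $|S|=1$, take $n=1$ and the identity map. Assume the statement for $S$, and fix $t\in T\setminus S$ and $r$. Call an $r$-colouring $\Delta$ of $T^n$ {\em bad} if no set $\phi[S\cup\{t\}]$ with $\phi\in\Phi_n$ is monochrome. For $x\in T^n$, let $C(\Delta,x)$ be the set of colours of the monochrome sets $\phi[S]$ with $\phi\in\Phi_n$ and $\phi(t)=x$. Then
\begin{equation}\label{eq:bad}
\Delta(x)\notin C(\Delta,x)\qquad\mbox{whenever $\Delta$ is bad.}
\end{equation}
We show that for each $m$ there is $n$ such that every bad colouring $\Delta$ of $T^n$ has a point $x$ with $|C(\Delta,x)|\geq m$. For $m=r$ this means, by (\ref{eq:bad}), that $T^n$ has no bad colouring, as required.

For $m=0$ take $n=1$. Suppose that $n$ works for $m$. Let $N$ be given by the statement for $S$ with $r^{|T|^n}$ colours, and let $\Delta$ be a bad colouring of $T^n\times T^N$. Colouring each $y\in T^N$ by the function $\Delta(\cdot,y)$, we find $\psi\in\Phi_N$ such that
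\[ \Gamma:=\Delta(\cdot,\psi(s)) \]
is the same for all $s\in S$. Being a slice of a bad colouring, $\Gamma$ is bad, so $|C(\Gamma,x)|\geq m$ for some $x\in T^n$.

Let $\phi$ be either a map witnessing a colour in $C(\Gamma,x)$, or the constant map with value $x$. Then $z\mapsto(\phi(z),\psi(z))$ belongs to $\Phi_{n+N}$, sends $t$ to $(x,\psi(t))$, and sends each $s\in S$ to a point of colour $\Gamma(\phi(s))$. Therefore
\[ C\big(\Delta,(x,\psi(t))\big)\supseteq C(\Gamma,x)\cup\{\Gamma(x)\}. \]
By (\ref{eq:bad}) the right side has at least $m+1$ elements, so $n+N$ works for $m+1$.
\end{proof}

\begin{cor}\label{cor:cover}
Let $T$ be a finite nonempty subset of a finite dimensional space $E$. If an infinite dimensional space $V$ over the same field is covered by finitely many sets, then one of them contains $\phi[T]$ for some affine embedding $\phi:E\to V$.

\noindent In particular, if the field is finite and $k\in\omega$, then one of the sets contains a $k$-dimensional affine subspace.
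\end{cor}

\begin{proof}
Colour each vector by the first set containing it, apply Lemma~\ref{lem:focus} with $S=T$, and identify $E^n$ with a subspace of $V$. For the last assertion take $T=E=\F^k$.
\end{proof}

\begin{cor}\label{cor:age}
Every infinite dimensional vector space is age indivisible.
\end{cor}

\begin{proof}
If one part contained no copy of a finite set $T_0$, and the other no copy of a finite set $T_1$, then Corollary~\ref{cor:cover} would fail for $T=T_0\cup T_1$ and its span $E$.
\end{proof}

\section{Weak Indivisibility of Vector Spaces}

\subsection{Finite Fields}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}\cite[Theorem 13]{LNPS}
Let $V$ be an infinite dimensional vector space over a finite field $\F$, and let $k\in\omega$. If $V$ is coloured red and blue with no red $k$-dimensional affine subspace, then it has a blue affine subspace of infinite dimension.
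\end{theorem}

\begin{proof}
We may assume $k\geq1$. The red set $R$ is not all of $V$, so there is a blue point. It suffices to show that every finite blue affine subspace $U$ lies in a larger finite one, for we can then take the union of an increasing chain. After translating the colouring, we may assume that $U$ is a linear subspace.

None of the finitely many sets
\[ \{u\},\qquad u+aR\qquad\qquad(u\in U,\ a\in\F\setminus\{0\}) \]
contains a $k$-dimensional affine subspace. By Corollary~\ref{cor:cover}, some $x\in V$ lies in none of them. Then $x\notin U$, and $U+\F x$ is blue: if $u+ax$ were red, with $u\in U$, we would have $a\neq0$ and $x\in-a^{-1}u+a^{-1}R$.
\end{proof}

A set containing affine subspaces of every finite dimension has the same age as $V$. So in countable dimension, Theorem~\ref{thm:main} says that $V$ is weakly indivisible.

\subsection{Infinite Fields}

The next proof is the one in \cite{LNPS}. It is a recursion of the kind Mazurkiewicz used to construct a plane set meeting every line in two points.

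\begin{theorem}\label{thm:infinite}\cite[Theorem 14]{LNPS}
Let $V$ have countable dimension over an infinite field $\F$. Then some set $A\subseteq V$ meets every affine line and has no three collinear points. Consequently neither $A$ nor $V\setminus A$ contains an affine line, and $V$ is not weakly indivisible.
\end{theorem}

\begin{proof}
Let $\kappa=|\F|=|V|$ and list the affine lines as $(L_\alpha:\alpha\in\kappa)$. We choose at most one point at each stage $\alpha$. If $L_\alpha$ contains an earlier point, do nothing. Otherwise each of the fewer than $\kappa$ lines joining two earlier points meets $L_\alpha$ at most once, and we choose a point of $L_\alpha$ on none of them. The chosen points form the required set $A$. Its age omits the collinear triples, and it meets every copy of $V$, since every copy contains a line.
\end{proof}

With Corollary~\ref{cor:age} and $\F=\Q$, this gives the first example in \cite{LNPS} of a countable structure that is age indivisible but not weakly indivisible.

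\section{The Midpoint Relation}

For a vector space $V$ over $\Q$, let $\CM_V$ be the structure on $V$ whose only relation consists of the triples $(x,y,z)$ with $x+z=2y$. This is the second example.

\begin{theorem}\label{thm:midpoint}\cite[Theorem 19]{LNPS}
If $V$ has countable dimension over $\Q$, then $\CM_V$
\begin{enumerate}
\item is age indivisible,
\item is not weakly indivisible, and
\item contains a copy of every countable structure having the same age.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1. The midpoint relation is one of the relations of the affine structure, so this follows from Corollary~\ref{cor:age}.

\smallskip
\noindent Item 2. The set $A$ of Theorem~\ref{thm:infinite} contains no copy of $\{0,x,2x\}$, where $x\neq0$. Let $\epsilon$ embed $\CM_V$ into itself. For each $m\geq1$, every term of the sequence $(\epsilon(nx/m):n\in\Z)$ is the midpoint of its neighbours, so the sequence is an arithmetic progression. Its terms for $n=0$ and $n=m$ determine it:
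\[ \epsilon\Big(\frac nm\,x\Big)=\epsilon(0)+\frac nm\big(\epsilon(x)-\epsilon(0)\big). \]
Thus $\epsilon[V]$ contains an affine line, and therefore meets $A$.

\smallskip
\noindent Item 3. Let $(X,\mu)$ be such a structure, and write $X$ as an increasing union of finite sets $X_n$. Choose maps $f_n:X\to V$ whose restrictions to $X_n$ are embeddings. Let $W$ be the vector space of all sequences in $V$ modulo those that are eventually zero, and let $f(x)\in W$ be the class of $(f_n(x):n\in\omega)$. Given $x,y,z\in X$, for all large $n$ we have
\[ f_n(x)=f_n(y)\iff x=y,\qquad f_n(x)+f_n(z)=2f_n(y)\iff(x,y,z)\in\mu. \]
Hence $f$ embeds $(X,\mu)$ in $\CM_W$. The span of $f[X]$ has dimension at most $\aleph_0$, so it embeds linearly in $V$.
\end{proof}

\section{Conclusion}

Over a finite field, Theorem~\ref{thm:main} gives back Corollary~\ref{cor:cover} by induction on the number of sets: if one set contains no $k$-dimensional affine subspace, pass to an infinite dimensional affine subspace that misses it. So the one Ramsey statement we used is contained in the theorem itself, and the passage from age indivisibility to weak indivisibility costs only the covering argument above. That argument depends on there being finitely many sets $u+aR$, and Theorem~\ref{thm:infinite} shows that the conclusion fails once the field is infinite.

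The question in \cite{LNPS} of whether the two properties can be separated by a homogeneous structure satisfying a finiteness condition, such as having a finite language, is not addressed here.

\end{document}
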